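\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\Po{{\mathbf P}^1}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cV{{\mathcal V}}
\def\bM{{\mathbf M}}
\def\bQ{{\mathbf Q}}
\def\bR{{\mathbf R}}
\def\bS{{\mathbf S}}
\def\one{{\mathbf 1}}
\def\db{\bar\partial}
\def\zb{{\bar z}}
\def\eps{\varepsilon}
\def\half{\tfrac12}
\def\vol{\mathrm{vol}}
\let\lra=\longrightarrow

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
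\newtheorem{assu}[prop]{Assumption}

\title[Factorization of determinants on vector bundles]
{Holomorphic factorization of the determinants of Laplacians on vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $X=\Omega/\Gamma$ be a compact Riemann surface of genus $g\ge2$,
uniformized by a Schottky group $\Gamma$. Let $Z$ be its period matrix
and $\Delta$ the Laplacian of its hyperbolic metric. A theorem of Zograf
\cite{Zog} says that
\begin{equation}\label{zograf}
\frac{\det'\Delta}{\det\im Z}=C_g\,e^{-S_L/12\pi}\,
\Bigl|\prod_{\{\gamma\}}\prod_{m\ge0}(1-q_\gamma^{1+m})\Bigr|^2 .
\end{equation}
Here $S_L$ is the Liouville action, $\{\gamma\}$ runs over the primitive
conjugacy classes of $\Gamma$, $q_\gamma$ is the multiplier of $\gamma$,
and the product is continued analytically where it diverges. McIntyre and
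Takhtajan \cite{MT} extended \eqref{zograf} to the powers $K^n$ of the
canonical bundle, and McIntyre and Teo \cite{MTe} found a quasi-Fuchsian
version. In genus one \eqref{zograf} is Kronecker's first limit formula.
In this paper we prove the factorization formula for $K^n$ twisted by the
vector bundle $E_\rho$ of an arbitrary representation
$\rho:\Gamma\to GL_r(\CC)$.

For line bundles in genus one, the twisted formula is Kronecker's second
limit formula \cite{RSi}. Its extension to characters in higher genus,
with a product formula for theta functions as a consequence, was
announced at the end of the introduction of \cite{MT}. Formulas of this
kind for characters also occur in string theory, where they are obtained
by sewing and bosonization; see Russo and Sciuto \cite{RS}. In higher
rank, Takhtajan and Zograf \cite{TZ} computed $\partial\db$ of
$\log\det\Delta_{\ad E}$ on the moduli space of stable bundles, and Fay
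\cite{Fay} related such determinants to non-abelian theta functions.
Meneses and Takhtajan \cite{MeT} took up the problem of carrying the
theory of the Liouville action over to bundles. They showed that for
parabolic bundles on the sphere its role is played by the
Wess--Zumino--Novikov--Witten (WZNW) action. Florentino \cite{Flo}
proposed to use the bundles $E_\rho$ to describe non-abelian theta
functions as functions of $\rho$. To our knowledge, neither an analogue of
\eqref{zograf} nor a product formula for these theta functions has been
proved for $g\ge2$ and $r\ge2$.

The proofs in \cite{Zog,MT} deform the group $\Gamma$ and have three
steps:
\begin{enumerate}
\item the derivative of $\log\det'\Delta$ is written in terms of the Green
function of $\db$;
\item the Green function is expanded in a Poincar\'e series over $\Gamma$;
\item the series is regrouped by conjugacy classes.
\end{enumerate}
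After twisting by $\rho$, the series and the product diverge in general.
We cannot restrict to unitary $\rho$, since these account for only half
the real dimension of the moduli space of bundles. For other $\rho$ the
hermitian metric on $E_\rho$ is not parallel, and it contributes a new
term.

We therefore keep $\Gamma$ fixed. As one does for bundles on a rational
nodal curve, we view $E_\rho$ as a trivial bundle in genus zero together
with one gluing matrix for each handle, and we vary these matrices one at
a time. The Poincar\'e series is replaced by the resolvent of a trace
class operator $\cL$ that records the gluing. The Fredholm determinant
$F_n(\rho)=\det(1-\cL)$ is holomorphic on all of $GL_r(\CC)^g$, and
\begin{equation}\label{product}
F_n(\rho)=\prod_{\{\gamma\}}\prod_{m\ge0}
\det\bigl(1-q_\gamma^{n+m}\rho(\gamma)\bigr)
\end{equation}
when the product converges absolutely. The new term is the WZNW action of
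a hermitian metric $h$ on $E_\rho$,
\begin{equation}\label{wznw}
S(\rho,h)=\frac{i}{4\pi}\int_X\tr(h^{-1}\partial h\wedge h^{-1}\db h)
-\frac{i}{12\pi}\int_N\tr\,(h^{-1}dh)^3,
\end{equation}
where $N$ is the handlebody of $\Gamma$. When $\det h\not\equiv1$ there is
also an elementary term $M(\rho,h)$, given in \eqref{mixed}.

The left side of \eqref{zograf} becomes a quantity $T_n(\rho,h)$. It is
$\det'\db^*\db$ on $E_\rho\otimes K^n$, divided by the Gram determinant of
the zero modes normalized by their periods (Definition \ref{defT}). We
lift $\Gamma$ to $SL_2(\CC)$, so that $n$ may be a half-integer. Our main
result is the following.

\begin{theo}\label{main}
Fix a conformal metric on $X$ and $n\in\{\frac12,1,\frac32,\dots\}$. There
is a constant $c_n>0$ such that, for every $r\ge1$, every
$\rho:\Gamma\to GL_r(\CC)$ and every hermitian metric $h$ on $E_\rho$,
$$
T_n(\rho,h)=c_n^{\,r}\,
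\exp\bigl(-S(\rho,h)-(n-\half)M(\rho,h)\bigr)\,|F_n(\rho)|^2 .
$$
\end{theo}

No stability, unitarity or convergence hypothesis is made. The constant
$c_n$ depends on $\Gamma$ and on the conformal metric, and we do not study
this dependence here. For $n=1$ and the hyperbolic metric it is given by
\eqref{zograf}.

The case $r=1$ is the second limit formula in every genus. The adjoint
representation gives a factorization of $\det\Delta_{\ad E}$ for the stable
bundles $E=E_\rho$ (Corollary \ref{adjoint}). The case $n=\frac12$ shows
that non-abelian theta functions are infinite products. More precisely,
the functions
$$
\rho\longmapsto F_{1/2}(\rho\otimes\rho'),\qquad \rho'\in GL_k(\CC)^g,
$$
on $SL_r(\CC)^g$ are theta functions of rank $r$ and level $k$, and they
span the space of all such theta functions (Theorem \ref{theta} and
Corollary \ref{verlinde}). In particular the dimension of their span is
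the Verlinde number.

Section one introduces the operator $\cL$ and relates it to periods.
Section two treats the action and removes the dependence on $h$. The
variation along one handle is computed in section three. In section four
we prove Theorem \ref{main} and derive its consequences. A heat kernel
computation is left to the Appendix.

\section{Schottky bundles and the twisted products}

In this section we construct the function $F_n$. We then show that its
nonvanishing is exactly what is needed to normalize the zero modes by
their periods.

\subsection{Schottky bundles}

Let $\Gamma\subset SL_2(\CC)$ be freely generated by
$\gamma_1,\dots,\gamma_g$, and put $\gamma_{-j}=\gamma_j^{-1}$. The letters
$a,b$ will range over $\{\pm1,\dots,\pm g\}$. We assume given disjoint
closed Jordan domains $D_a\subset\Po$, with smooth boundaries $C_a$, such
that $\gamma_a$ maps $\Po-D_{-a}$ onto the interior of $D_a$. The closure
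$P$ of $\Po-\bigcup D_a$ is a fundamental domain for $\Gamma$ in its
domain of discontinuity $\Omega$. We orient the $C_a$ as the boundary of
$P$. By Koebe's theorem, every compact Riemann surface of genus $g$ is of
the form $X=\Omega/\Gamma$. It bounds the handlebody
$N=(\mathbb H^3\cup\Omega)/\Gamma$, which we orient so that $\partial N=X$.

Fix $n\in\frac12\ZZ$ with $n>0$, and let $\rho:\Gamma\to GL_r(\CC)$. On
$\Po$ we have the bundle
$$
\cE=K_{\Po}^n\otimes\CC^r\cong\mathcal O(-2n)^{\oplus r},
$$
which has no nonzero holomorphic sections. The group $\Gamma$ acts on its
local sections $f(z)\,dz^n$ by
$$
(\gamma f)(\gamma z)\,\gamma'(z)^n=\rho(\gamma)f(z).
$$
Here $\gamma'(z)^{1/2}=(cz+d)^{-1}$ if $(c,d)$ is the second row of
$\gamma$. The quotient $\cE|_\Omega/\Gamma$ is the bundle
$E_\rho\otimes K^n$ on $X$. For $\gamma\ne1$ we denote by $q_\gamma^{1/2}$
the eigenvalue of $\gamma$ of modulus less than one.

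\subsection{The gluing operator}

Choose disjoint smooth closed Jordan domains $\tilde D_a$ containing $D_a$
in their interiors, and let $U_a=\gamma_a(\operatorname{int}\tilde D_{-a})$.
This is an open disk containing the closure of $\Po-D_a$. Let $\cH_a$ be
the Hilbert space of square integrable holomorphic sections of $\cE$ over
$U_a$, and let $\cH=\bigoplus_a\cH_a$. If $f$ is holomorphic near
$\tilde D_{-a}$, then $\gamma_af\in\cH_a$. Hence we can define
$$
\cL:\cH\lra\cH,\qquad (\cL v)_a=\gamma_a\sum_{b\ne-a}v_b .
$$
Each entry of $\cL$ factors through the restriction from $U_b$ to a
relatively compact subdomain, so $\cL$ is of trace class.

This is a transfer operator in the sense of Ruelle \cite{Rue}; see
\cite{GLZ} for the case of Schottky groups. Similar gluing operators are
used for isomonodromic tau functions in \cite{GL}.

\begin{defi}
We put $F_n(\rho)=\det(1-\cL)$.
\end{defi}

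\begin{lemm}\label{euler}
The function $F_n$ is holomorphic on $GL_r(\CC)^g$, and
$F_n(\rho\oplus\rho')=F_n(\rho)F_n(\rho')$. Formula \eqref{product} holds
if the spectral radii of the matrices $q_\gamma^n\rho(\gamma)$ are summable
over the primitive classes.
\end{lemm}

\begin{proof}
The operator $\cL$ depends holomorphically on $\rho$ in the trace norm and
respects direct sums. This gives the first two statements.

The trace of $\cL^k$ is a sum over the cyclically reduced words
$\gamma=\gamma_{a_1}\cdots\gamma_{a_k}$, each term being the trace of
$\gamma$ on $\cH_{a_1}$. The map $\gamma^{-1}$ sends $U_{a_1}$ into a
compact subset of itself, and its fixed point there has multiplier
$q_\gamma$. By the fixed point formula for such operators \cite{Rue}, the
term is $\tr\rho(\gamma)\,q_\gamma^n/(1-q_\gamma)$. Now
$\log\det(1-s\cL)=-\sum_k s^k\Tr\cL^k/k$ for small $s$. Writing each word
as a power of a primitive one, we obtain
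$$
\det(1-s\cL)=\prod_{\{\gamma\}}\prod_{m\ge0}
\det\bigl(1-s^{|\gamma|}q_\gamma^{n+m}\rho(\gamma)\bigr),
$$
where $|\gamma|$ is the cyclically reduced length. Under the summability
hypothesis the right side converges uniformly for $|s|\le1$, and we may
put $s=1$.
\end{proof}

For $v\in\cH$ we write $\Sigma v=\sum_av_a$, which is holomorphic near
$P$. The next lemma explains the role of $\cL$.

\begin{lemm}\label{glue}
Let $f_0$ be a smooth section of $\cE$ over $\Po$ that is holomorphic near
every $\tilde D_a$, and let $v\in\cH$. Then $f=(f_0+\Sigma v)|_P$ comes from
a smooth section of $E_\rho\otimes K^n$ over $X$ if and only if
$$
(1-\cL)v=(\gamma_af_0)_a .
$$
\end{lemm}

\begin{proof}
Since $f_0+\Sigma v$ is holomorphic near the curves $C_a$, it comes from
$X$ if and only if $f=\gamma_af$ near $C_a$ for all $a$. Put
$$
e_a=v_a-\gamma_a\Bigl(f_0+\sum_{b\ne-a}v_b\Bigr)\in\cH_a .
$$
Near $C_a$ we have $f-\gamma_af=e_a-\gamma_ae_{-a}$. The section $e_a$ is
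holomorphic outside $D_a$, while $\gamma_ae_{-a}$ is holomorphic near
$D_a$. If they agree near $C_a$, they form a global holomorphic section of
$\cE$, which must be zero. So the gluing conditions hold exactly when all
$e_a$ vanish.
\end{proof}

\subsection{Periods}

Let $W=\Hom\bigl(H^0(\Po,K^{1-n}),\CC^r\bigr)$, with the action
$(\gamma w)(p)=\rho(\gamma)w(\gamma^{-1}p)$. It has dimension $(2n-1)r$.
The monomials $z^kdz^{1-n}$ determine a generator of $\det W$, and this
generator is unchanged by coordinate changes in $SL_2(\CC)$. For a section
$f$ of $\cE$ near $C_a$, we define its \emph{period} $w_a(f)\in W$ by
$$
w_a(f)(p)=\int_{C_a}fp .
$$
Serre duality identifies $W$ with $H^1(\Po,\cE)$. Consequently a
holomorphic section on an annulus has zero period if and only if it is a
sum of two sections that extend holomorphically across the inside and
across the outside respectively. Such a decomposition is unique.

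If $f$ comes from $X$, then $w_a(f)=-\gamma_aw_{-a}(f)$. By Stokes' theorem
on $P$, we get a commutative diagram
\begin{equation}\label{periodmap}
\begin{CD}
A^{0,0}(X,E_\rho\otimes K^n) @>{\db}>> A^{0,1}(X,E_\rho\otimes K^n)\\
@VV{\Pi^0}V @VV{\Pi^1}V\\
W^{\oplus g} @>{\beta}>> W
\end{CD}
\end{equation}
in which
$$
\Pi^0f=\bigl(w_{-j}(f)\bigr)_{j=1}^g,\qquad
(\Pi^1\phi)(p)=\int_P\phi\,p,\qquad
\beta(u_1,\dots,u_g)=\sum_j(1-\gamma_j)u_j .
$$
We regard $\Pi$ as a morphism from the upper complex to the lower one.

\begin{prop}\label{quasi}
The morphism $\Pi$ is a quasi-isomorphism if and only if $F_n(\rho)\ne0$.
\end{prop}

\begin{proof}
We first show that $\Sigma$ maps $\ker(1-\cL)$ isomorphically onto the
kernel of $H^0(\Pi)$. If $v=\cL v$, then $\Sigma v$ is a holomorphic
section over $X$ by Lemma \ref{glue}. Its periods vanish by Cauchy's
theorem, and it determines $v$ by the uniqueness noted above.

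Conversely, let $f$ be an invariant holomorphic section on $\Omega$ with
zero periods. Near $C_a$, write $f$ as the sum of a section $v_a$
holomorphic outside $D_a$ and a section holomorphic on $D_a$. Since
$\bar U_a\cap D_a\subset\Omega$, we have $v_a\in\cH_a$. The section
$f-\Sigma v$ extends holomorphically from $P$ to $\Po$, so it is zero. Then
$v=\cL v$ by Lemma \ref{glue}.

Thus $F_n(\rho)\ne0$ if and only if $H^0(\Pi)$ is injective. The map
$H^1(\Pi)$ is always surjective, because $\Pi^1$ is. By Riemann--Roch, both
rows of \eqref{periodmap} have Euler characteristic $(2n-1)r(g-1)$. Hence
both maps are bijective as soon as $H^0(\Pi)$ is injective.
\end{proof}

We now bring in metrics. Let $e^\varphi|dz|^2$ be a conformal metric on
$X$. A hermitian metric on $E_\rho$ is a smooth function $h$ from $\Omega$
to the positive hermitian matrices such that
$\rho(\gamma)^*h(\gamma z)\rho(\gamma)=h(z)$. Writing $d^2z$ for Lebesgue
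measure, we use the norms
$$
\|f\,dz^n\|^2=\int_Xf^*hf\,e^{(1-n)\varphi}d^2z,\qquad
\|\phi\,d\zb\,dz^n\|^2=\int_X\phi^*h\phi\,e^{-n\varphi}d^2z .
$$
Through harmonic forms, they give an $L^2$ norm on the line
$$
\lambda(E_\rho\otimes K^n)=
\det H^0(E_\rho\otimes K^n)\otimes\det H^1(E_\rho\otimes K^n)^{-1}.
$$
The Quillen norm is $\|\cdot\|_Q^2=\|\cdot\|_{L^2}^2/\det'\db^*\db$, where
$\det'$ is the zeta regularized product of the nonzero eigenvalues. If
$F_n(\rho)\ne0$, then Proposition \ref{quasi} gives
$$
\lambda(E_\rho\otimes K^n)\cong
\det\ker\beta\otimes(\det\coker\beta)^{-1}\cong(\det W)^{g-1}.
$$
Let $\tau$ be the element that corresponds to the chosen generator. Its
sign will not matter.

\begin{defi}\label{defT}
If $\Pi$ is a quasi-isomorphism, we put
$$
T_n(\rho,h)=\|\tau\|_Q^{-2}=\frac{\det'\db^*\db}{\|\tau\|^2_{L^2}} .
$$
Otherwise we put $T_n(\rho,h)=0$.
\end{defi}

For $n=\frac12$ we have $W=0$, and $T_{1/2}$ is the full determinant
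$\det\db^*\db$, which is zero when there are zero modes. For $n=1$, the
trivial character $\one$ and the hyperbolic metric, $T_1(\one,1)$ is the
left side of \eqref{zograf} up to a factor depending only on $g$.

\begin{lemm}\label{smooth}
In any smooth family of pairs $(\rho,h)$ with $F_n(\rho)\ne0$, the
function $T_n(\rho,h)$ is smooth and positive.
\end{lemm}

\begin{proof}
We work near one member of the family and identify the underlying smooth
bundles. Choose $\mu>0$ outside the spectrum. The eigenforms with
eigenvalue less than $\mu$ span a smoothly varying finite dimensional
subcomplex $A_\mu^\bullet$ of the Dolbeault complex, with the same
cohomology. Then $\|\tau\|_Q^2$ is the squared norm of $\tau$ in
$\det A_\mu^0\otimes(\det A_\mu^1)^{-1}$, divided by the regularized product
of the eigenvalues greater than $\mu$. The latter product is smooth
\cite{Qui}. The norm of $\tau$ is given by the torsion of the mapping cone
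of $\Pi|_{A_\mu^\bullet}$. These cones form a smooth family of acyclic
finite dimensional complexes, so this norm is smooth too.
\end{proof}

\section{The action and the change of metric}

In this section we define the functionals $S$ and $M$ and check that they
account for the whole dependence of $T_n$ on $h$.

\subsection{The WZNW action}

Extend $h$ to a hermitian metric on the flat bundle that $\rho$ defines
over $N$. Then $\omega=h^{-1}dh$ is a one-form on $N$ with values in the
endomorphisms of this bundle, and $d\omega=-\omega^2$. On $X$ we decompose
$\omega=\omega'+\omega''$ into types $(1,0)$ and $(0,1)$. The curvature of
the Chern connection of $(E_\rho,h)$ is $\db\omega'$. Formula \eqref{wznw}
reads
$$
S(\rho,h)=\frac{i}{4\pi}\Bigl(\int_X\tr(\omega'\omega'')
-\frac13\int_N\tr\omega^3\Bigr).
$$
This number is real, because $\omega$ is self-adjoint for $h$.

The action goes back to \cite{PW,Wit}, where it is tied to fermion
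determinants, and its version for positive matrices is studied in
\cite{Gaw,MeT}. The next lemma is the familiar fact that it has the same
variation as Donaldson's functional \cite{Don}.

\begin{lemm}\label{varS}
Let $\rho$ be fixed, let $h$ vary, and put $\eta=h^{-1}\delta h$. Then
$$
\delta S=\frac{i}{2\pi}\int_X\tr(\eta\,\db\omega').
$$
In particular, $S(\rho,h)$ does not depend on the extension of $h$ to $N$.
\end{lemm}

\begin{proof}
We have $\delta\omega=d\eta+[\omega,\eta]$, and the commutator does not
contribute to either trace. So $\delta\tr\omega^3=3\,d\tr(\eta\omega^2)$.
On $X$ we integrate by parts and use
$\partial\omega''=-\omega^2-\db\omega'$, to get
$$
\delta\int_X\tr(\omega'\omega'')
=\int_X\tr\bigl(\eta(\db\omega'-\partial\omega'')\bigr)
=\int_X\tr\bigl(\eta(2\db\omega'+\omega^2)\bigr).
$$
The terms with $\omega^2$ cancel by Stokes' theorem. The last statement
follows because the extensions of a given metric form a convex set.
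\end{proof}

\subsection{The determinant term}

Let $\kappa$ be the Gauss curvature of $X$ and $\kappa_\partial$ the
geodesic curvature of $\partial P$, with the signs of the Gauss--Bonnet
formula for $P$. With $\ell=\log\det h$, we define
\begin{equation}\label{mixed}
M(\rho,h)=\sum_{j=1}^g\log|\det\rho(\gamma_j)|^2
-\frac1{2\pi}\Bigl(\int_P\ell\,\kappa\,d\vol
+\int_{\partial P}\ell\,\kappa_\partial\,ds\Bigr).
\end{equation}
It vanishes when $\det h\equiv1$. We abbreviate $S_n=S+(n-\half)M$.

\begin{prop}\label{indep}
If $F_n(\rho)\ne0$, then the number
$$
\Psi(\rho)=\log T_n(\rho,h)+S_n(\rho,h)-\log|F_n(\rho)|^2
$$
is independent of $h$. It is a smooth function of $\rho$ on
$\{F_n\ne0\}$.
\end{prop}

\begin{proof}
We use the anomaly formula \cite[I, Theorem 0.2]{BGS}. Let $V$ be a
holomorphic bundle on $X$ with a varying metric $h_V$ of curvature $R_V$.
Then the Quillen norm on $\lambda(V)$ satisfies
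\begin{equation}\label{anomaly}
\delta\log\|\cdot\|_Q^2=\int_X\tr\Bigl(h_V^{-1}\delta h_V
\bigl(\tfrac{i}{2\pi}R_V-\half c_1(K)\bigr)\Bigr),
\qquad c_1(K)=-\frac{\kappa\,d\vol}{2\pi}.
\end{equation}
Since $\tau$ does not depend on $h$, this gives
$$
\delta\log T_n=-\frac{i}{2\pi}\int_X\tr(\eta\,\db\omega')
-(n-\half)\int_X\tr\eta\;c_1(K).
$$
The first term is $-\delta S$ by Lemma \ref{varS}. Next,
$\delta\ell=\tr\eta$ is a function on $X$, and $\kappa_\partial$ has
opposite values at corresponding points of $C_a$ and $C_{-a}$. Hence the
boundary integral in \eqref{mixed} does not vary, and
$\delta M=\int_X\tr\eta\;c_1(K)$. This proves the independence of $h$.
Smoothness follows from Lemma \ref{smooth}, once we choose $h$ depending
smoothly on $\rho$.
\end{proof}

\section{Variation along one handle}

This section contains the main step, which is to show that $\Psi$ is
locally constant. We work at a representation of the following kind.

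\begin{assu}\label{generic}
We have $F_n(\rho)\ne0$, and $1-\gamma_j$ is invertible on $W$ for
$j=1,\dots,g$.
\end{assu}

\begin{prop}\label{key}
If $\rho$ satisfies Assumption \ref{generic}, then $d\Psi=0$ at $\rho$.
\end{prop}

We will differentiate the three terms of $\Psi$ in turn, and put the
results together at the end of the section.

\subsection{The family}

Fix a matrix $\xi\in\mathfrak{gl}_r(\CC)$. For small $t\in\CC$ define
$\rho_t$ by
$$
\rho_t(\gamma_1)=e^{t\xi}\rho(\gamma_1),\qquad
\rho_t(\gamma_j)=\rho(\gamma_j)\quad(j\ge2).
$$
The symbol $\partial_t$ denotes the holomorphic derivative at $t=0$.

Let $B\supset\tilde D_1$ be an open Jordan domain whose closure misses the
other $\tilde D_a$. We choose the coordinate $z$ so that
$\infty\notin\bar B$. Let $\psi$ be a smooth real function with compact
support in $B$ that equals $1$ near $\tilde D_1$. Then $d\psi$ has compact
support in the annulus $V=B-\tilde D_1$, which we also view as a subset of
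$X$.

The function $\Phi_t=e^{t\psi\xi}$ on $P$ equals $e^{t\xi}$ near $C_1$ and
$1$ near the other $C_a$. It therefore extends smoothly to $\Omega$ by the
rule $\Phi_t(\gamma z)=\rho_t(\gamma)\Phi_t(z)\rho(\gamma)^{-1}$, and it
defines an isomorphism of smooth bundles $E_\rho\to E_{\rho_t}$. Fix a
metric $h$ on $E_\rho$, and give $E_{\rho_t}$ the metric
$h_t=(\Phi_t^{-1})^*h\Phi_t^{-1}$. Under the isometry $\Phi_t$, the
Dolbeault operator of $E_{\rho_t}\otimes K^n$ becomes
$$
D_t=\db+t\alpha,\qquad\alpha=\xi\,\db\psi .
$$
On $V$ we write $\omega'=A\,dz$, and we introduce the number
$$
\Lambda=\frac1\pi\int_V
\tr\Bigl(\xi\bigl(A-(n-\half)\varphi_z\bigr)\Bigr)\psi_{\zb}\,d^2z .
$$

\begin{lemm}\label{derS}
We have $\partial_tS_n(\rho_t,h_t)=-\Lambda$.
\end{lemm}

\begin{proof}
By a partition of unity, $\Phi_t$ extends to a smooth homomorphism between
the two flat bundles over $N$ that is holomorphic in $t$ and is the
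identity for $t=0$. It is invertible for small $t$, and we use it to
extend $h_t$. Put $x_t=\Phi_t^{-1}d\Phi_t$. Then
$$
\Phi_t^{-1}(h_t^{-1}dh_t)\Phi_t=\omega-x_t-h^{-1}x_t^*h .
$$
The last term is antiholomorphic in $t$, so $\partial_t$ of this form is
$-x$, where $x=\partial_tx_t$. The form $x=d(\partial_t\Phi_t)$ is closed,
and it equals $\xi\,d\psi$ on $X$. Since $\tr(x\omega^2)=d\tr(x\omega)$, we
obtain
\begin{align*}
\partial_tS&=\frac{i}{4\pi}\int_X
\tr\bigl(-x'\omega''-\omega'x''+x\omega\bigr)
=\frac{i}{2\pi}\int_X\tr(x''\omega')\\
&=-\frac1\pi\int_V\tr(\xi A)\,\psi_{\zb}\,d^2z .
\end{align*}

On $P$ we have $\partial_t\log\det h_t=-\psi\tr\xi$. Therefore
$$
\partial_tM=\tr\xi\,\Bigl(1+\frac1{2\pi}\int_P\psi\kappa\,d\vol
+\frac1{2\pi}\int_{C_1}\kappa_\partial\,ds\Bigr).
$$
In Euclidean terms, $\kappa\,d\vol=-\frac12\nabla^2\varphi\,d^2z$ and
$\kappa_\partial\,ds=(\kappa_0+\frac12\partial_\nu\varphi)|dz|$, where $\nu$
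is the outer normal of $P$. As $D_1$ is bounded, the Euclidean curvature
$\kappa_0$ of $C_1$ has integral $-2\pi$. Green's formula now gives
$$
\partial_tM=\frac{\tr\xi}{4\pi}\int_V\nabla\psi\cdot\nabla\varphi\,d^2z
=\frac{\tr\xi}{\pi}\int_V\varphi_z\psi_{\zb}\,d^2z .
$$
The second equality holds because
$\int_Vd\psi\wedge d\varphi=\int_{C_1}d\varphi=0$. The lemma follows from the
two derivatives.
\end{proof}

\subsection{The Green operator}

By Assumption \ref{generic}, the map $\beta$ is onto, and forgetting the
second component identifies $\ker\beta$ with $W^{\oplus(g-1)}$. By
Proposition \ref{quasi}, the operator $D=D_0$ is onto and
$$
\Pi'=(w_{-j})_{j\ne2}:\ker D\lra W^{\oplus(g-1)}
$$
is an isomorphism. Hence $D$ has a unique right inverse $G$ with
$\Pi'G=0$.

Let $\square=DD^*$, and let $Q$ be the orthogonal projection onto $\ker D$.
Then $(1-Q)G=D^*\square^{-1}$. This operator maps $L^2$ to the first Sobolev
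space, on which the periods are continuous. So $G$ is bounded on $L^2$.

For $\phi$ with compact support in $V$, let
$$
(\cC\phi)(z)=\frac1\pi\int_V\frac{\phi(w)}{z-w}\,d^2w,
\qquad R\phi=(G\phi-\cC\phi)|_V .
$$
Then $\db R\phi=0$. If $f$ has compact support in $V$, then
$G\db f=f=\cC\db f$, and so $R\db f=0$. It follows that the Schwartz kernel
$R(z,w)$ of $R$ is a holomorphic matrix function on $V\times V$. We put
$$
\Xi=\int_V\tr\bigl(\xi R(z,z)\bigr)\psi_{\zb}\,d^2z .
$$

\begin{lemm}\label{heat}
As $\eps\to0^+$, we have
$\Tr(\alpha Ge^{-\eps\square})=\Xi+\Lambda+O(\sqrt\eps)$.
\end{lemm}

This local statement is a form of Quillen's computation in \cite{Qui}. Its
proof is given in the Appendix.

\begin{lemm}\label{derT}
We have $\partial_t\log T_n(\rho_t,h_t)=\Xi+\Lambda$.
\end{lemm}

\begin{proof}
Since $\Phi_t=1$ near the curves $C_{-j}$ for $j=1,\dots,g$, the map $\Pi'$
does not depend on $t$. Let $s_1(t),\dots,s_d(t)$ be the basis of $\ker D_t$
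that $\Pi'$ sends to the standard basis. Then
$$
\tau=\pm\det(1-\gamma_2\,|\,W)\;s_1(t)\wedge\dots\wedge s_d(t),
$$
and the scalar factor is constant in $t$. We have
$s_i(t)=(1+tG\alpha)^{-1}s_i(0)$, which is holomorphic in $t$ with
derivative $-G\alpha s_i(0)$. Differentiating the Gram determinant, we get
\begin{equation}\label{gram}
\partial_t\log\|\tau\|^2_{L^2}=-\Tr(QG\alpha Q)=-\Tr(\alpha QG).
\end{equation}

Next, $\det'D_t^*D_t=\det D_tD_t^*$, and $\partial_t(D_tD_t^*)=\alpha D^*$.
The zeta function of $D_tD_t^*$ therefore satisfies
$$
\partial_t\zeta(s)=-s\Tr\bigl(\alpha D^*\square^{-s-1}\bigr)
=-s\Tr\bigl(\alpha(1-Q)G\,\square^{-s}\bigr).
$$
The operator $\alpha QG$ has finite rank and its image consists of smooth
forms. So Lemma \ref{heat} gives
$$
\Tr\bigl(\alpha(1-Q)Ge^{-\eps\square}\bigr)
=\Xi+\Lambda-\Tr(\alpha QG)+O(\sqrt\eps).
$$
By the Mellin transform, $\Tr(\alpha(1-Q)G\,\square^{-s})$ is regular at
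$s=0$, and its value there is the constant term on the right. Hence
$$
\partial_t\log\det D_tD_t^*=-\partial_t\zeta'(0)
=\Xi+\Lambda-\Tr(\alpha QG).
$$
We finish by subtracting \eqref{gram}.
\end{proof}

\subsection{The regular part of the Green operator}

We now express $\Xi$ through the gluing operator. This step replaces the
regrouping of the Poincar\'e series.

\begin{lemm}\label{derF}
We have $\partial_t\log F_n(\rho_t)=\Xi$.
\end{lemm}

\begin{proof}
Choose a slightly smaller annulus $V'\Subset V$ that contains the support
of $d\psi$ and separates the two boundary curves of $V$. Let $\cB$ be the
space of square integrable holomorphic sections of $\cE$ over $V'$. The
operator $R\alpha$ acts on $\cB$ by
$$
(R\alpha u)(z)=\int R(z,w)\,\xi\,u(w)\,\psi_{\bar w}\,d^2w .
$$
This is an integral, over a compact set, of a continuous family of
operators of rank at most $r$. So $R\alpha$ is of trace class and its trace
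is $\Xi$.

Let $\cB_0\subset\cB$ be the closed subspace of sections with zero period.
We claim that $R\alpha(\cB)\subset\cB_0$. Let $\phi=\alpha u$. The difference
$G\phi-\cC\phi$ is holomorphic on $B\cap P$, so its period can be computed
on $C_1$. There $w_1(G\phi)=-\gamma_1w_{-1}(G\phi)=0$ by the definition of
$G$, and $w_1(\cC\phi)=0$ because $\cC\phi$ is holomorphic near $D_1$. This
proves the claim. Thus $\Xi$ is the trace of $R\alpha$ on $\cB_0$.

Now let $u\in\cB_0$. Write $u=u_++u_-$, where $u_+$ extends across the
component of $\Po-V'$ containing $D_1$ and $u_-$ extends across the other
component. Then
\begin{equation}\label{f0}
f_0=\xi\bigl(\psi u_+-(1-\psi)u_-\bigr)
\end{equation}
is a smooth section of $\cE$ over $\Po$ with $\db f_0=\alpha u$. Its
coefficient tends to zero at infinity because $n>0$. Hence $f_0=\cC\alpha u$
by Liouville's theorem. Define a bounded operator $J:\cB_0\to\cH$ by
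$Ju=(\gamma_af_0)_a$, and let $v=(1-\cL)^{-1}Ju$. By Lemma \ref{glue},
$f=f_0+\Sigma v$ is a section over $X$. It satisfies $\db f=\alpha u$, and
all its periods vanish by Cauchy's theorem. So $f=G\alpha u$, and we have
shown that
$$
R\alpha|_{\cB_0}=\Sigma(1-\cL)^{-1}J .
$$
The map $\Sigma:\cH\to\cB_0$ is of trace class, since $V'\Subset U_a$ for all
$a$. Therefore
\begin{equation}\label{cyclic}
\Xi=\Tr_{\cH}\bigl((1-\cL)^{-1}J\Sigma\bigr).
\end{equation}

It remains to compute $J\Sigma$. Let $p_a$ be the projection of $\cH$ onto
$\cH_a$, and put $\xi'=\rho(\gamma_1)^{-1}\xi\rho(\gamma_1)$. For $v\in\cH$
and $u=\Sigma v$, we have $u_-=v_1$ and $u_+=\sum_{b\ne1}v_b$. By
\eqref{f0}, the section $f_0$ equals $\xi\sum_{b\ne1}v_b$ near $\tilde D_1$
and $-\xi v_1$ near the other disks $\tilde D_b$. Hence
$$
(J\Sigma v)_{-1}=\xi'(\cL v)_{-1},\qquad
(J\Sigma v)_a=-\gamma_a\xi v_1\quad(a\ne-1).
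$$
In other words, $J\Sigma=\xi'p_{-1}\cL-\cL\,\xi p_1$. Since $\cL$ commutes
with $(1-\cL)^{-1}$, formula \eqref{cyclic} becomes
$$
\Xi=-\Tr\bigl((1-\cL)^{-1}(\xi p_1-\xi'p_{-1})\cL\bigr).
$$
On the other hand, $\rho_t(\gamma_{-1})=e^{-t\xi'}\rho(\gamma_{-1})$. So the
gluing operator $\cL_t$ of $\rho_t$ has derivative
$\partial_t\cL_t=(\xi p_1-\xi'p_{-1})\cL$, and the last expression for $\Xi$
equals $\partial_t\log\det(1-\cL_t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Proposition \ref{indep} we may compute $\Psi(\rho_t)$ with the metrics
$h_t$. Lemmas \ref{derS}, \ref{derT} and \ref{derF} give
$$
\partial_t\Psi(\rho_t)=(\Xi+\Lambda)-\Lambda-\Xi=0 .
$$
The definition of $\Psi$ and Assumption \ref{generic} are symmetric in the
generators, so the same holds for every handle. The resulting directions
span the holomorphic tangent space of $GL_r(\CC)^g$. As $\Psi$ is real, we
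conclude that $d\Psi=0$ at $\rho$.
\end{proof}

\section{The factorization results}

We can now prove the main theorem. We then apply it to line bundles, to
adjoint bundles and to tensor products.

\subsection{The proof of Theorem \ref{main}}

If $F_n(\rho)=0$, both sides of the formula vanish by Proposition
\ref{quasi}. Let $I$ be the set of ranks $r$ for which $F_n$ is not
identically zero on $GL_r(\CC)^g$. We have to show that $\Psi(\rho)/r$ takes
the same value for all $r\in I$ and all $\rho$ with $F_n(\rho)\ne0$.

Let $r\in I$. The operator $1-\gamma_j$ becomes invertible on $W$ when
$\rho(\gamma_j)$ is multiplied by a general scalar. So Assumption
\ref{generic} holds outside a proper analytic subset of $GL_r(\CC)^g$, that
is, on a connected dense open set. By Proposition \ref{key}, the function
$\Psi$ has a constant value $\Psi_r$ on this set. By Proposition
\ref{indep} it is continuous on $\{F_n\ne0\}$, so it equals $\Psi_r$ there as
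well.

The functions $T_n$, $e^{-S_n}$ and $F_n$ are multiplicative under
orthogonal direct sums. Hence $I$ is closed under addition, and
$\Psi_{r+r'}=\Psi_r+\Psi_{r'}$. In particular
$r'\Psi_r=\Psi_{rr'}=r\Psi_{r'}$. We take $\log c_n$ to be the common value
of $\Psi_r/r$. This proves the theorem.\qed

\medskip

Whenever $F_n(\one)\ne0$, the constant is the untwisted ratio
$$
c_n=T_n(\one,1)/|F_n(\one)|^2 .
$$
This applies for $n=1$ by Proposition \ref{quasi}, because a holomorphic
differential is determined by its $A$-periods. It also applies for $n\ge2$,
where the untwisted product converges absolutely \cite{MT}.

\subsection{Line bundles}

Choose a canonical homology basis of $X$ whose $A$-cycles are the suitably
oriented curves $C_j$, and whose $B$-cycles map to the classes of the
$\gamma_j$. Let $\nu_j$ be the normalized holomorphic differentials, $Z$ the
period matrix, and $Y=\im Z$. For $x\in\CC^g$, let $\chi_x$ be the character
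with $\chi_x(\gamma_j)=e^{2\pi ix_j}$, and put $y=\im x$. Classically,
$x\mapsto E_{\chi_x}$ identifies $\CC^g/(\ZZ^g+Z\ZZ^g)$ with the Jacobian of
$X$.

\begin{coro}\label{kronecker}
Let $h$ be a flat metric on $E_{\chi_x}$. Then
$$
T_n(\chi_x,h)=c_n\exp\bigl(-2\pi\,y^tY^{-1}y-(n-\half)M(\chi_x,h)\bigr)\,
|F_n(\chi_x)|^2 .
$$
Moreover, there are $e\in\frac12\ZZ^g$ and $C\ne0$ such that the Riemann
theta function satisfies $\vartheta(x+e,Z)=C\,F_{1/2}(\chi_x)$ for all $x$.
\end{coro}

\begin{proof}
The harmonic form $d\log h$ has $A$-periods $0$ and $B$-periods $4\pi y_j$.
So it equals $4\pi\im\sum_j(Y^{-1}y)_j\nu_j$. The bilinear relations give
$$
S=\frac1{8\pi}\|d\log h\|^2=2\pi\,y^tY^{-1}y,
$$
which proves the first formula.

Let $f(x)=F_{1/2}(\chi_x)$. It is entire and $\ZZ^g$-periodic. It is not
identically zero, because a general line bundle of degree $g-1$ has no
sections. The determinant $T_{1/2}$ for a flat metric depends only on the
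point of the Jacobian. By the first formula, the translate of $f$ by the
$j$-th column of $Z$ has the same modulus as
$e^{-\pi iZ_{jj}-2\pi ix_j}f(x)$. The two functions thus differ by a
constant of modulus one. Comparing Fourier coefficients, we find that $f$
is a multiple of $\vartheta(x+e,Z)$ for some $e\in\RR^g$. Finally, the trace
formula in the proof of Lemma \ref{euler} is symmetric under
$\gamma\mapsto\gamma^{-1}$. So $f$ is even, which forces $2e\in\ZZ^g$.
\end{proof}

\subsection{Adjoint bundles}

From now on let $r\ge2$, and let $\bM$ be the moduli space of semistable
bundles of rank $r$ and trivial determinant on $X$. Let $\bS$ be the set of
conjugacy classes of those $\rho:\Gamma\to SL_r(\CC)$ for which $E_\rho$ is
stable. Such $\rho$ are irreducible, so $\bS$ is a complex manifold. It has
the same dimension as $\bM$, and $\rho\mapsto E_\rho$ is a holomorphic map
$\sigma:\bS\to\bM$.

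The tangent space of $\bS$ is
$\mathfrak{sl}_r^{\oplus g}/\mathfrak{sl}_r$. A generator of
$\det\mathfrak{sl}_r$ therefore determines a holomorphic volume form $\varpi$
on $\bS$. By the theorem of Narasimhan and Seshadri \cite{NS}, each $E_\rho$
with $\rho\in\bS$ has a unique flat metric $h_\rho$ with $\det h_\rho=1$. The
corresponding $L^2$ metric on $\bM$ has a volume form $\vol_{\bM}$. We write
$\ad$ for trace free endomorphisms.

\begin{coro}\label{adjoint}
There is a constant $C>0$ such that on $\bS$
$$
\det\bigl(\db^*\db\,|\,\ad E_\rho\bigr)\cdot\sigma^*\vol_{\bM}
=C\,e^{-2rS(\rho,h_\rho)}\,|F_1(\ad\rho)|^2\,|\varpi|^2 .
$$
\end{coro}

\begin{proof}
We apply Theorem \ref{main} to $\ad\rho$ with $n=1$, so that
$W=\mathfrak{sl}_r$. The induced metric has determinant one, and its form
$\omega$ is $\ad\omega$. Both terms of the action can be written with the
trace form and the bracket, and $\tr(\ad u\,\ad u')=2r\tr(uu')$. So the
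action $S_1$ of the adjoint bundle is $2rS(\rho,h_\rho)$.

The cotangent space of $\bM$ at $E_\rho$ is $H^0(\ad E_\rho\otimes K)$, and
$H^1(\ad E_\rho\otimes K)=0$. We represent tangent vectors of $\bS$ by the
deformations $\rho(\gamma_j)e^{t\xi_j'}$. The trace form then identifies the
cotangent space of $\bS$ with $\ker\beta$. For the family of \S3.1 and
$f\in H^0(\ad E_\rho\otimes K)$, we have
$$
\int_X\tr(\alpha\wedge f)=\tr\bigl(\xi\,w_1(f)\bigr)
=-\tr\bigl(\xi'\,w_{-1}(f)\bigr),
$$
and similarly for the other handles. Thus $-H^0(\Pi)$ is the transpose of
$d\sigma$. If it is invertible, then $\sigma^*\tau$ is a fixed multiple of
$\varpi$, and $\|\tau\|_{L^2}^{-2}$ is a fixed multiple of
$\sigma^*\vol_{\bM}/|\varpi|^2$. If it is not invertible, both sides of the
asserted formula vanish. Lastly, by Serre duality, the operators
$\db^*\db$ on $\ad E_\rho$ and on $\ad E_\rho\otimes K$ have the same nonzero
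spectrum.
\end{proof}

In particular, the critical locus of $\sigma$ is the zero set of
$F_1(\ad\rho)$. Compare the criterion for $\sigma$ to be a submersion in
\cite{Flo}.

\subsection{Non-abelian theta functions}

We recall some results of Drezet and Narasimhan \cite{DN}. The space $\bM$
is a good quotient $\pi:\bQ\to\bM$ of a smooth connected variety carrying a
tautological bundle $\cV$ on $X\times\bQ$. Its Picard group is generated by
an ample line bundle $\Theta$. For every bundle $E'$ of rank $k$ and degree
$k(g-1)$ on $X$, there is an equivariant isomorphism
$$
\lambda(\cV\otimes E')^{-1}\cong\pi^*\Theta^k .
$$
The canonical section of the left side descends to a section
$\theta_{E'}\in H^0(\bM,\Theta^k)$, which is determined up to a scalar. It
vanishes at those $E$ for which $H^0(E\otimes E')\ne0$.

For $\rho':\Gamma\to GL_k(\CC)$, we write $\theta_{\rho'}$ for the section
attached to $E'=E_{\rho'}\otimes K^{1/2}$. Let $\bR\subset SL_r(\CC)^g$ be the
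set of $\rho$ for which $E_\rho$ is semistable. Its complement is a proper
analytic subset, so $\bR$ is connected. We again denote by
$\sigma:\bR\to\bM$ the classifying map.

\begin{theo}\label{theta}
There is a nowhere vanishing holomorphic section $s$ of $\sigma^*\Theta$
with the following property. For every $k\ge1$ and every
$\rho':\Gamma\to GL_k(\CC)$, there is a constant $C(\rho')\ne0$ such that
$$
\sigma^*\theta_{\rho'}=C(\rho')\,F_{1/2}(\rho\otimes\rho')\,s^k
\qquad\text{on }\bR .
$$
\end{theo}

\begin{proof}
Fix a metric $h'$ on $E_{\rho'}$. Locally over $\bQ$, choose a metric on
$\cV$ whose determinant is flat. The Quillen metric gives a norm
$\|\cdot\|_{\rho'}$ on $\pi^*\Theta^k$. For this norm, the squared length of
$\theta_{\rho'}$ is $\det\db^*\db$ on the corresponding bundle
$E\otimes E'$. The trivial character gives a norm $\|\cdot\|$ on
$\pi^*\Theta$, and hence on its powers.

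We claim that $v=\log(\|\cdot\|_{\rho'}/\|\cdot\|)$ is a constant. By
\eqref{anomaly}, the two norms on $\pi^*\Theta^k$ change by the same factor
when the metric on $\cV$ is changed. So $v$ is a well defined invariant
function on $\bQ$. By the curvature formula \cite[I, Theorem 0.1]{BGS}, the
Chern form of $\lambda(\cV\otimes E')$ is the two-form part of
$\int_X\mathrm{Td}(X)\,\mathrm{ch}(\cV\otimes E')$. Since the form $c_1(\cV)$
vanishes, this is $k\int_X\mathrm{ch}_2(\cV)$. So $v$ is pluriharmonic.
Being continuous and invariant, it descends to a continuous function on
the compact space $\bM$ (see \cite{Nee}), and hence attains its maximum.
The claim follows from the maximum principle.

Now choose metrics $h$ on the bundles $E_\rho$, depending smoothly on
$\rho\in\bR$, with $\det h=1$. Because $\tr\omega=0$ and $\tr\omega^2=0$, the
cross terms in the action of a tensor product vanish. Thus
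$$
S(\rho\otimes\rho',h\otimes h')=kS(\rho,h)+rS(\rho',h').
$$
The family $E_\rho$ is locally pulled back from $\bQ$. The claim and
Theorem \ref{main} for $n=\frac12$ therefore give a constant $C'>0$ with
\begin{equation}\label{thetanorm}
\|\sigma^*\theta_{\rho'}\|^2
=C'\,e^{-kS(\rho,h)}\,|F_{1/2}(\rho\otimes\rho')|^2 .
\end{equation}
If both sides vanish identically, any $C(\rho')$ will do. Otherwise
\eqref{thetanorm} shows that
$s_{\rho'}=\sigma^*\theta_{\rho'}/F_{1/2}(\rho\otimes\rho')$ extends to a
nowhere vanishing holomorphic section, of squared norm $C'e^{-kS}$.

Take a character $\chi$ with $H^0(E_\chi\otimes K^{1/2})=0$. Then
$\theta_\chi$ does not vanish at the trivial bundle, and we put $s=s_\chi$.
The holomorphic function $s_{\rho'}/s^k$ has constant modulus on the
connected manifold $\bR$. So it is constant.
\end{proof}

\begin{coro}\label{verlinde}
As $\rho'$ ranges over $GL_k(\CC)^g$, the functions
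$\rho\mapsto F_{1/2}(\rho\otimes\rho')$ on $SL_r(\CC)^g$ span a finite
dimensional vector space. The map $\theta\mapsto\sigma^*\theta/s^k$ is an
isomorphism from $H^0(\bM,\Theta^k)$ onto this space.
\end{coro}

\begin{proof}
We use two known results. First, by \cite{Flo}, the map $\rho\mapsto E_\rho$
to the moduli space of stable bundles of degree zero is a submersion at
every irreducible unitary $\rho$. Taking trace free parts, we see that the
same is true with fixed determinant. Second, by strange duality
\cite{Bel,MO}, the sections $\theta_{E'}$ span $H^0(\bM,\Theta^k)$ when $E'$
ranges over the semistable bundles of rank $k$ and degree $k(g-1)$.

By the first result, $\sigma(\bR)$ contains a nonempty open subset of $\bM$,
so our map is injective. For the same reason, the bundles
$E_{\rho'}\otimes K^{1/2}$ fill a nonempty open subset of the moduli space of
the bundles $E'$. This moduli space is irreducible, and $\theta_{E'}$ can be
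chosen locally holomorphic in $E'$. So a linear form that kills all
$\theta_{\rho'}$ kills all $\theta_{E'}$, and the $\theta_{\rho'}$ span
$H^0(\bM,\Theta^k)$. The corollary now follows from Theorem \ref{theta}.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{heat}.

Put $A_n=A-n\varphi_z$. On $V$, the adjoint of $D$ is
$D^*=-e^{-\varphi}(\partial_z+A_n)$, so
$$
\square=-e^{-\varphi}(\partial_{\zb}-\varphi_{\zb})(\partial_z+A_n).
$$
The unitary connection on $E_\rho\otimes K^n\otimes\bar K$ is
$\nabla=d+A_n\,dz-\varphi_{\zb}\,d\zb$. Hence $\square$ differs from
$\frac14\nabla^*\nabla$ by an endomorphism. Let $k_\eps(w,z)$ be the kernel
of $e^{-\eps\square}$ with respect to $d^2z$. The heat kernel expansion
\cite[Theorems 2.26 and 2.30]{BGV} gives, near the diagonal and uniformly
on compact subsets of $V$,
$$
k_\eps(w,z)=\frac{e^{\varphi(z)}}{\pi\eps}\,e^{-d(w,z)^2/\eps}
\Bigl(U(w,z)+O\bigl(d(w,z)^2\bigr)+O(\eps)\Bigr)+O(\eps).
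$$
Here $d$ is the distance, and $U(w,z)$ is parallel transport from $z$ to $w$
along the geodesic. Away from the diagonal, the heat kernel and its
derivatives are $O(\eps^m)$ for every $m$.

Put $u=w-z$ and $\varrho=e^{\varphi(z)}|u|^2/\eps$. With all coefficients
evaluated at $z$, we have
\begin{align*}
d(w,z)^2/\eps&=\varrho\,\bigl(1+\half(\varphi_zu+\varphi_{\zb}\bar u)
+O(|u|^2)\bigr),\\
U(w,z)&=1-A_nu+\varphi_{\zb}\bar u+O(|u|^2).
\end{align*}
Therefore, for some $c>0$,
\begin{equation}\label{expansion}
\begin{split}
k_\eps(w,z)={}&\frac{e^{\varphi}}{\pi\eps}\,e^{-\varrho}
\Bigl(1-A_nu+\varphi_{\zb}\bar u
-\frac\varrho2(\varphi_zu+\varphi_{\zb}\bar u)\Bigr)\\
&+O\bigl(e^{-c|u|^2/\eps}\bigr)+O(\eps).
\end{split}
\end{equation}

Let $\psi_1$ be a smooth function with compact support in $V$ that equals
$1$ near the support of $d\psi$. The operator
$(1-\psi_1)e^{-\eps\square}\alpha$ has trace norm $O(\eps)$, and $G$ is
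bounded. So, up to $O(\eps)$, the trace of $\alpha Ge^{-\eps\square}$ equals
$$
\iint\tr\Bigl(\xi\Bigl(R(z,w)-\frac1{\pi u}\Bigr)k_\eps(w,z)\Bigr)
\psi_1(w)\,\psi_{\zb}(z)\,d^2w\,d^2z .
$$
Since $R(z,w)$ is smooth, its contribution is $\Xi+O(\sqrt\eps)$.

For the other contribution we insert \eqref{expansion} and integrate over a
small disk centered at $u=0$. The error terms give $O(\sqrt\eps)$. The terms
containing $1/u$ or $\bar u/u$ integrate to zero by rotational symmetry.
Against the Gaussian measure
$\frac{e^\varphi}{\pi\eps}e^{-\varrho}d^2u$ on $\CC$, the functions $1$ and
$\varrho$ both have integral one. Hence
$$
-\int\frac{k_\eps(w,z)}{\pi u}\,\psi_1(w)\,d^2w
=\frac1\pi\bigl(A_n+\half\varphi_z\bigr)+O(\sqrt\eps)
=\frac1\pi\bigl(A-(n-\half)\varphi_z\bigr)+O(\sqrt\eps).
$$
Multiplying by $\xi\psi_{\zb}$, taking the trace and integrating over $z$, we
obtain $\Lambda+O(\sqrt\eps)$. This proves Lemma \ref{heat}.\qed

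\end{document}
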